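\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\AAA}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Renewal law for even and odd continued fractions]{A short proof of the renewal law for continued fractions with even and with odd partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Boca and Vandehey on the joint limiting distribution at the renewal time for even and odd continued fractions. One argument covers both expansions and yields the smaller error term $O(R^{-1}\log^2R)$, uniformly in all parameters.
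\end{abstract}

\maketitle

\section{Introduction}

Let $p_n/q_n$ be the convergents of a continued fraction expansion of $x\in\Omega:=[0,1]\setminus\Q$. The \emph{renewal time} $n_R:=\min\{n:q_n>R\}$ marks the first passage of the denominators over a level $R>1$. For the regular continued fraction (RCF), Sinai and Ulcigrai \cite{SU} used the mixing of a special flow to show that $q_{n_R}/R$ and the digits near position $n_R$ have a joint limit law as $R\to\infty$. Ustinov \cite{Ust} computed this law by summing over pairs of successive convergents.

Cellarosi \cite{Cel} carried the ergodic argument over to continued fractions with even partial quotients (ECF). Boca and Vandehey \cite{BV} then found the law explicitly, with an error term, both for ECF and for continued fractions with odd partial quotients (OCF). Their proof characterizes the matrices of successive convergents through a case analysis for each expansion. It then counts these matrices in four congruence classes modulo $2$, and estimates three correction terms in the OCF case.

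This note proves their theorem by working with denominators alone. A Euclidean division matches strings of digits with coprime pairs of integers. The quantity to be estimated thus becomes a single sum over the primitive lattice points of a plane region, which we compare with an integral. The two expansions are treated together, and no result from the papers cited is assumed.

Fix $x_1,x_2,x_3,x_4\in(0,1]$ and a sign $\pm$. Let $\LL^{E,\pm}(R)$, respectively $\LL^{O,\pm}(R)$, be the Lebesgue measure of the set of $x\in\Omega$ whose ECF, respectively OCF, convergents satisfy
\begin{equation}\label{cond}
\frac{q_{n-1}}{R}\le x_1,\quad \frac{R}{q_n}\le x_2,\quad \frac{q_{n-1}}{q_n}\le x_3,\quad
0\le\pm\frac{q_nx-p_n}{p_{n-1}-q_{n-1}x}\le x_4
\end{equation}
at $n=n_R$. Write $G=(\sqrt5+1)/2$ and $g=1/G$, so that $G^2=1+G$ and $g^2=2-G$.

\begin{thm}\label{main}
For $R\ge2$ one has, with absolute implied constants,
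\begin{align*}
\LL^{E,\pm}(R)&=\frac{2F_\pm}{3\zeta(2)}+O\bigg(\frac{\log^2R}{R}\bigg),\\
\LL^{O,+}(R)&=\frac{F_+-D_1}{\zeta(2)}+O\bigg(\frac{\log^2R}{R}\bigg),\\
\LL^{O,-}(R)&=\frac{F_--D_2-D_3}{\zeta(2)}+O\bigg(\frac{\log^2R}{R}\bigg).
\end{align*}
Here $F_\pm=F_\pm(x_1,x_2,x_3,x_4)$ is defined by
\begin{equation}\label{F}
F_\pm=\mp\begin{cases}
\Li_2(\mp x_1x_2x_4)&\text{if }x_3\ge x_1x_2,\\
\Li_2(\mp x_3x_4)-\log(1\pm x_3x_4)\log\frac{x_1x_2}{x_3}&\text{if }x_3<x_1x_2,
\end{cases}
\end{equation}
and
\[
D_1=\sum_{\ell\ge1}I_\ell^+,\qquad
D_2=F_--F_-(x_1,x_2,\min\{x_3,g^2\},x_4),\qquad
D_3=\sum_{\ell\ge2}I_\ell^-,
\]
where, reading $\int_a^b$ as $0$ for $a\ge b$,
\begin{equation}\label{I}
\begin{split}
I_\ell^\pm&=\int_{1/x_2}^{(2\ell+g)x_1}dv\int_{v/(2\ell+g)}^{B_\ell(v)}\frac{x_4\,du}{v(v\pm x_4u)},\\
B_\ell(v)&=\min\bigg\{x_3v,\ x_1,\ \frac{v}{2\ell},\ \frac{v-1}{2\ell-1}\bigg\}.
\end{split}
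\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{BV}, where the error terms are $O_\varepsilon(R^{-1+\varepsilon})$ for ECF and $O_\varepsilon(R^{-1/2+\varepsilon})$ for OCF. We have defined $\LL$ and $I_\ell^\pm$ as they are used in the proof in \cite[Section 4]{BV}. The introduction of that paper, in its arXiv version, leaves the requirement $n=n_R$ implicit and interchanges the two variables in the integrand of $I_\ell^\pm$. The remark at the end of Section \ref{sec:est} explains why the statement has to be read as above.

\section{Basic properties of the two expansions}

The two cases differ only in the following data:
\[
\begin{array}{c|c|c|c|c}
 &\AAA&\beta&\Lambda&\kappa\\ \hline
\text{ECF}&\{2,4,6,\ldots\}&1&\{(Q,Q')\in\Z^2:Q+Q'\text{ odd}\}&2\\
\text{OCF}&\{1,3,5,\ldots\}&G&\Z^2&1
\end{array}
\]
The formula $x=1/(a+et)$ gives a bijection between $\Omega$ and the set of triples $(a,e,t)$ with $a\in\AAA$, $e=\pm1$, $a+e>0$ and $t\in\Omega$. The inequality $a+e>0$ only rules out the OCF digit $(1,-1)$. The digits $(a_n,e_n)$ of $x$ are obtained by iteration:
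\[
t_0=x,\qquad t_{n-1}=\frac1{a_n+e_nt_n}\quad(n\ge1).
\]
Starting from $p_{-1}=q_0=e_0=1$ and $p_0=q_{-1}=0$, the convergents are given by
\begin{equation}\label{rec}
p_n=a_np_{n-1}+e_{n-1}p_{n-2},\qquad q_n=a_nq_{n-1}+e_{n-1}q_{n-2}.
\end{equation}
The usual induction shows that
\begin{equation}\label{tail}
|p_{n-1}q_n-p_nq_{n-1}|=1,\qquad x=\frac{p_n+e_nt_np_{n-1}}{q_n+e_nt_nq_{n-1}}.
\end{equation}
In particular, the last condition in \eqref{cond} says that $e_n$ has the chosen sign and $t_n\le x_4$. When the first $n$ digits are prescribed, $t_n$ ranges over all of $\Omega$.

The ratios of successive denominators are governed by the interval
\[
W:=(\beta-2,\beta).
\]

\begin{lem}\label{window}
The intervals $a+W$, $a\in\AAA$, are disjoint, and their union is $(1/\beta,\infty)$ with their endpoints removed. If $a\in\AAA$, $\lambda\in a+W$ and $e=\pm1$, then
\[
e/\lambda\in W\quad\Longleftrightarrow\quad a+e>0.
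\]
\end{lem}

\begin{proof}
The first assertion holds because $W$ has length $2$ and $\min\AAA+\beta-2=1/\beta$. Thus $0<1/\lambda<\beta$, and both sides of the equivalence are true for $e=1$. For $e=-1$ the left side says that $\lambda>1/(2-\beta)$. This bound is the left endpoint $1$ of $2+W$ for ECF, and the left endpoint $G^2$ of $3+W$ for OCF. So the left side holds exactly when $a\ge2$.
\end{proof}

\section{Successive ECF and OCF denominators}

\subsection{Words and coprime pairs}
A \emph{word} is a string $(a_1,e_1,\ldots,e_{n-1},a_n)$ with $n\ge1$, all $a_k\in\AAA$, and $e_k=\pm1$, $a_k+e_k>0$ for $k<n$. It determines $q_1,\ldots,q_n$ through \eqref{rec}. Put
\[
\PP:=\{(Q,Q')\in\Lambda:\ 0<Q<\beta Q',\ \gcd(Q,Q')=1\}.
\]
For $(Q,Q')\in\PP$ the ratio $Q'/Q$ is not an endpoint of any $a+W$, since these endpoints are odd integers for ECF and irrational for OCF. By Lemma \ref{window} there is therefore a unique division
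\begin{equation}\label{div}
Q'=aQ+\rho,\qquad a\in\AAA,\quad \rho/Q\in W.
\end{equation}
Its remainder satisfies
\begin{equation}\label{drop}
|\rho|<Q'.
\end{equation}
This is clear if $\rho\ge0$, and otherwise $|\rho|<(2-\beta)Q\le Q/\beta<Q'$.

\begin{prop}\label{bij}
The map sending a word to $(q_{n-1},q_n)$ is a bijection from the set of all words onto $\PP$. The division \eqref{div} of this pair has $a=a_n$ and $\rho=e_{n-1}q_{n-2}$.
\end{prop}

\begin{proof}
For any word, $q_1/q_0=a_1$ and $q_{k+1}/q_k=a_{k+1}+e_k/(q_k/q_{k-1})$. Lemma \ref{window} gives inductively
\begin{equation}\label{ratio}
q_k>0,\qquad q_k/q_{k-1}\in a_k+W\qquad(1\le k\le n).
\end{equation}
Successive denominators are coprime by \eqref{tail}, and for ECF their parities alternate by \eqref{rec}. Hence $(q_{n-1},q_n)\in\PP$, and \eqref{ratio} identifies its division with the recurrence \eqref{rec}.

We show by induction on $Q+Q'$ that each $(Q,Q')\in\PP$ has exactly one preimage. Take $a,\rho$ from \eqref{div}. Any preimage has $a_n=a$ and $e_{n-1}q_{n-2}=\rho$. If $\rho=0$, this forces $n=1$. Coprimality then gives $(Q,Q')=(1,a)$, so the word $(a)$ is the unique preimage.

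If $\rho\ne0$, let $e$ be its sign. The preimages are the words of the form $(w,e,a)$, where $w$ is a preimage of $(|\rho|,Q)$. This pair lies in $\PP$: it is coprime, $|\rho|<\beta Q$, and for ECF $\rho\equiv Q'\pmod 2$. By \eqref{drop} and the induction hypothesis, there is exactly one such $w$. Let $a'$ be its last entry. Then $\lambda=Q/|\rho|$ lies in $a'+W$ by \eqref{ratio}, and $e/\lambda=\rho/Q\in W$. Lemma \ref{window} gives $a'+e>0$, so $(w,e,a)$ is indeed a word.
\end{proof}

\subsection{Denominators at the renewal time}
Consider the region and the triangles
\begin{align*}
K&:=\{(u,v):\ 0<u\le x_1,\ v\ge1/x_2,\ v>1,\ u\le x_3v\},\\
\Delta_\ell&:=\{(u,v):\ u\le1,\ 1<v-(2\ell-1)u<Gu\}\qquad(\ell\ge1).
\end{align*}
The triangles are disjoint, because
\begin{equation}\label{tri}
g<u\le1\quad\text{and}\quad 2\ell u<v<(2\ell+g)u\qquad\text{on }\Delta_\ell.
\end{equation}
Set
\[
\KK^{E,\pm}:=K,\qquad \KK^{O,+}:=K\setminus\bigcup_{\ell\ge1}\Delta_\ell,\qquad
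\KK^{O,-}:=\KK^{O,+}\cap\{u<g^2v\}.
\]
From now on we fix the expansion and the sign, drop the superscripts on $\LL$ and $\KK$, and write
\[
f(u,v):=\frac{x_4}{v(v\pm x_4u)}.
\]

\begin{prop}\label{exact}
For every $R>1$,
\[
\LL(R)=\sum_{\substack{(Q,Q')\in\Lambda\cap R\KK\\ \gcd(Q,Q')=1}}f(Q,Q').
\]
\end{prop}

\begin{proof}
By Proposition \ref{bij} and \eqref{drop}, $q_{k-2}<q_k$ for all $k\ge1$. So, writing $(Q,Q')=(q_{n-1},q_n)$ and $|\rho|=q_{n-2}$, we have $n=n_R$ if and only if
\[
Q\le R<Q'\quad\text{and}\quad|\rho|\le R.
\]
The inequalities $Q\le R<Q'$ and the first three conditions in \eqref{cond} together say that $(Q,Q')\in RK$. For such a pair $\rho>-Q\ge-R$, so $|\rho|\le R$ fails exactly when $R<Q'-aQ<\beta Q$ for some $a\in\AAA$. This is impossible for ECF, and for OCF it means that $(Q,Q')$ lies in some $R\Delta_\ell$. Finally, the chosen sign is an allowed value of $e_n$ unless it is $-$ and $a_n=1$. The equality $a_n=1$ occurs only for OCF, where it is equivalent to $Q\ge g^2Q'$.

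Thus Proposition \ref{bij} matches the words $(a_1,e_1,\ldots,a_{n_R})$ that contribute to $\LL(R)$ with the coprime pairs in $\Lambda\cap R\KK$, all of which belong to $\PP$. Different words contribute disjoint sets of $x$. By \eqref{tail}, the set contributed by one word consists of the irrationals between
\[
\frac{p_n}{q_n}\quad\text{and}\quad\frac{p_n\pm x_4p_{n-1}}{q_n\pm x_4q_{n-1}},
\]
and its measure is $f(Q,Q')$.
\end{proof}

\begin{xrem}
The division \eqref{div} is one step of the known dual algorithm, which for OCF is Rieger's grotesque continued fraction; see \cite{Rie,Sch} and the account in \cite[Section 2]{BM}. The bounds \eqref{ratio}, the inequality $q_{k-2}<q_k$, and the recovery of $a_n,e_{n-1}$ from $q_{n-1},q_n$ also appear in \cite[Section 3]{BV}. Matrix counterparts of Proposition \ref{bij} are due to Kraaikamp and Lopes \cite{KL} for ECF and to Boca and Vandehey for OCF. Both \cite{BV} and the later treatment by Siskaki \cite{Sis} apply the same division to matrices, split it into cases, and descend on $\min\{Q,Q'\}$. The saving here comes from leaving the numerators and $x$ out of the induction, and from descending on $Q+Q'$, which drops at every step. The plan of adding up lengths of intervals over pairs of denominators is that of \cite{Ust,BV}.
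\end{xrem}

\section{Estimating the joint distribution}\label{sec:est}

\subsection{A lattice sum}
We first ignore coprimality and use Gauss's device of attaching a cell to each lattice point.

\begin{lem}\label{lattice}
One has $\iint_\KK f\le2$ and, for $r\ge1$, with an absolute implied constant,
\[
S(r):=\sum_{z\in\Lambda\cap r\KK}f(z)=\frac1\kappa\iint_\KK f+O\bigg(\frac{\log 2r}{r}\bigg).
\]
\end{lem}

\begin{proof}
As $f$ is homogeneous of degree $-2$, its integrals over $\KK$ and $r\KK$ agree. Put $h=v-u$. On $r\KK$ we have $0<u\le r<v$, and therefore
\[
f(u,v)\le\frac1{vh}\le\psi(h):=\frac1{h\max\{r,h\}}.
\]
For fixed $h$, the variable $u$ lies in $(\max\{0,r-h\},r]$. This interval has length $\min\{r,h\}$, and for $h\in\Z$ it contains at most that many integers. So each value of $h$ contributes at most $\min\{1/r,r/h^2\}$ to the sum, and likewise to the integral in $u$. It follows that $\iint_\KK f\le2$. It also follows that, at the cost of $O(1/r)$ in the sum and in the integral, we may replace $r\KK$ by
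\[
U:=r\KK\cap\{6\le h\le r^2\}.
\]

Let $N$ be the set of points within distance $3$ of $\partial U$ in the norm $|u|+|v|$. If $(u',v')$ is within distance $3$ of $(u,v)\in\overline U$, then $v'\ge v/2$ and $v'-|u'|\ge h/2$, whence
\begin{equation}\label{near}
0<f(u',v')\le4\psi(h).
\end{equation}
In particular $U\cup N$ lies in the cone $v>|u|$, where $f$ is monotone in each variable.

For each of the four choices of a corner, the $1\times\kappa$ rectangles having that corner in $\Lambda$ tile the plane. A rectangle that meets both $U$ and its complement lies in $N$. So the rectangles attached to the points of $\Lambda\cap U$ cover $U\setminus N$ and are contained in $U\cup N$. Choosing first the corner where $f$ is largest, and then the one where it is smallest, we obtain
\[
\bigg|\,\kappa\sum_{z\in\Lambda\cap U}f(z)-\iint_Uf\,\bigg|\le\iint_Nf.
\]

The set $\partial U$ is covered by the sides of the triangles $r\Delta_\ell$ and the seven lines
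\[
u=0,\quad u=x_1r,\quad v=r/x_2,\quad u=x_3v,\quad u=g^2v,\quad h=6,\quad h=r^2.
\]
By \eqref{near}, a part of $\partial U$ that lies in a segment of length $1$, and on which $h\ge h_0$, contributes $O(\psi(h_0))$ to $\iint_Nf$.

Cut each of the seven lines into unit segments, starting from its point nearest to $(r,r)$. On $\partial U$, the quantity $h=(r-u)+(v-r)$ is at least the Euclidean distance to $(r,r)$. Hence the points of $\partial U$ on the $j$th segment in either direction have $h\ge\max\{6,j-1\}\ge j/2$. The lines therefore contribute
\[
\ll\sum_{j\ge1}\frac1{j\max\{r,j\}}\ll\frac{\log2r}{r}.
\]
By \eqref{tri}, the triangle $r\Delta_\ell$ has perimeter $O(\ell r)$, and $h\ge g\ell r$ on its sides. These sides can meet $\partial U$ only if $\ell\le Gr$, so the triangles contribute
\[
\ll\sum_{\ell\le Gr}\frac{\ell r}{(\ell r)^2}\ll\frac{\log2r}{r}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
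The points of $\Lambda$ with both coordinates divisible by $d$ form the set $d\Lambda$ if $\gcd(d,\kappa)=1$, and there are none otherwise. Since $0<Q\le R$ on $R\KK$, M\"obius inversion in Proposition \ref{exact}, followed by Lemma \ref{lattice}, gives
\[
\LL(R)=\sum_{\substack{d\le R\\ \gcd(d,\kappa)=1}}\frac{\mu(d)}{d^2}\,S\bigg(\frac Rd\bigg)
=c\iint_\KK f+O\bigg(\frac1R+\sum_{d\le R}\frac{\log2R}{dR}\bigg),
\]
where
\[
c=\frac1\kappa\sum_{\gcd(d,\kappa)=1}\frac{\mu(d)}{d^2}
=\begin{cases}2/(3\zeta(2))&\text{for ECF},\\ 1/\zeta(2)&\text{for OCF}.\end{cases}
\]
The error is $O(R^{-1}\log^2R)$, and it remains to evaluate the integral.

Put $m=\min\{x_3,x_1x_2\}$. Substituting $u=yv$ and integrating by parts, we find
\[
\iint_Kf=\int_0^m\frac{x_4}{1\pm x_4y}\log\frac{x_1x_2}{y}\,dy
=\pm\log(1\pm x_4m)\log\frac{x_1x_2}{m}\mp\Li_2(\mp x_4m),
\]
where the product of logarithms is $0$ if $m=x_1x_2$. This is the number $F_\pm$ in \eqref{F}, which settles the ECF case.

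By \eqref{tri}, the limits of integration in \eqref{I} describe $K\cap\Delta_\ell$ up to its boundary, so $\iint_{K\cap\Delta_\ell}f=I_\ell^\pm$. The integral over $\KK^{O,+}$ is thus $F_+-D_1$. For $\KK^{O,-}$, the restriction $u<g^2v$ replaces $x_3$ by $\min\{x_3,g^2\}$, and hence $F_-$ by $F_--D_2$. Again by \eqref{tri}, the half-plane $u<g^2v$ misses $\Delta_1$ and contains $\Delta_\ell$ for $\ell\ge2$. So the integral over $\KK^{O,-}$ is $F_--D_2-D_3$. \qed

\begin{xrem}
We return to the two points of wording mentioned after Theorem \ref{main}.

(i) Suppose that \eqref{cond} is only required for \emph{some} $n$, as in the introduction of \cite{BV}. Such an $n$ has $q_{n-1}\le R\le q_n$. Equality $q_n=R$ needs $R\in\Z$, and by Proposition \ref{bij} it accounts for measure at most
\[
\sum_{1\le Q<R}\frac1{R(R-Q)}\ll\frac{\log R}{R}.
\]
For ECF the denominators increase, so in all other cases $n=n_R$, and the theorem holds under either definition. For OCF the definitions differ. If $q_{n-1}\le R<q_n$ and $e_n=1$, then $q_{n+1}>q_n$ and all later denominators exceed $R$. So with the sign $+$ at most one such $n$ qualifies, and our proof, with no triangles removed, gives the limit $F_+/\zeta(2)$. The term $D_1$ comes precisely from the requirement $n=n_R$, which is imposed in \cite[Section 4.2]{BV}.

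(ii) In our variables, the integrand printed in the arXiv statement of \cite[Theorem 1.1]{BV} is $x_4/(u(u\pm x_4v))$. When all $x_i=1$, the domain of $I_\ell^+$ is $\Delta_\ell$, of area $g^3/2$, and that integrand is at least $1/(2\ell+2)$ there. The series $D_1$ would then diverge. The integral derived in \cite[Section 4.2]{BV} is the one in \eqref{I}.
\end{xrem}

\end{document}
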